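# Oracles with no UP-Complete Sets, but NP = EXP or a Complete Disjoint coNP-Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an oracle relative to which NP = EXP, but no set in AWPP is Turing-hard for ZPP ∩ UP ∩ coUP. Relative to it, none of UP, FewP, SPP, ZPP, BPP, and BQP has a Turing-complete set. Relative to a second oracle, UP has no Turing-complete set although EXP equals ZPP and is captured by NP-machines with at most two accepting paths. Each oracle strengthens the theorem of Dingel, Egidy, and Glaßer [DEG24], who obtain NP = PSPACE without many-one complete sets for UP.

We also answer the question left open in that paper: the implication $\mathsf{TFNP}\Rightarrow\mathsf{DisjCoNP}$ fails relative to an oracle. In fact, relative to a single oracle, $\mathsf{DisjCoNP}$ is false while the other nine conjectures considered there are true.

## 1 Introduction

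This paper concerns the following conjectures on proof systems and promise classes. Completeness in this table refers to many-one reductions.

| Conjecture | Statement |
|---|---|
| $\mathsf{P\ne NP}$, $\mathsf{NP\ne coNP}$ | the respective classes differ |
| $\mathsf{CON}$, $\mathsf{CON^N}$ | TAUT has no p-optimal, resp. no optimal, proof system |
| $\mathsf{SAT}$ | SAT has no p-optimal proof system |
| $\mathsf{TFNP}$ | no total NP search problem is complete |
| $\mathsf{UP}$, $\mathsf{NP\cap coNP}$ | the respective class has no complete set |
| $\mathsf{DisjNP}$, $\mathsf{DisjCoNP}$ | the respective class has no complete pair |

**Pudlák's program.** The following implications hold relative to every oracle (see [Pud17] and [DEG24, Fig. 1]):

$$\mathsf{DisjNP}\Rightarrow\mathsf{CON^N}\Rightarrow\mathsf{CON},\qquad \mathsf{UP}\Rightarrow\mathsf{CON},\qquad \mathsf{DisjCoNP}\Rightarrow\mathsf{TFNP}\Rightarrow\mathsf{SAT}.$$

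Moreover, each of $\mathsf{CON^N}$, $\mathsf{TFNP}$, and $\mathsf{NP\cap coNP}$ implies $\mathsf{NP\ne coNP}$, and every conjecture implies $\mathsf{P\ne NP}$. Pudlák [Pud17] asked for proofs of further implications, or oracles against them. After a series of constructions, including [GSSZ04, DG20, Kha22, DEG24], only $\mathsf{TFNP}\Rightarrow\mathsf{DisjCoNP}$ remained undecided [DEG24, Egi26].

**Complete sets and collapses.** Hartmanis and Hemachandra [HH88] gave an oracle relative to which UP has no many-one complete set. Hemaspaandra, Jain, and Vereshchagin [HJV93] extended this to Turing reductions. Spakowski and Tripathi [ST04] obtained oracles relative to which AWPP contains no Turing-hard set for UP ∩ coUP, or for ZPP. These results come without a collapse to NP.

Oracles with NP = EXP are classical [Hel86]. Beigel, Buhrman, and Fortnow [BBF98] even achieve P = ⊕P and NP = EXP, but there UP equals P and so has complete sets. Dingel, Egidy, and Glaßer [DEG24] combine a collapse with incompleteness: relative to their oracle NP = PSPACE, and UP has no many-one complete set.

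**TFNP and disjoint coNP-pairs.** Dose [Dos19] announced an oracle for $\mathsf{TFNP}\wedge\neg\mathsf{DisjCoNP}$, but later reported a mistake and declared the problem open. Recently, Egidy, Glaßer, and Pleyer [EGP26] separated the hypotheses Q and Q′ of [FFNR03]. Relative to their oracle all disjoint coNP-pairs are P-separable, while some TFNP problem is not solvable in polynomial time. The conjecture $\mathsf{TFNP}$ demands more, namely that every TFNP problem fails to be complete.

### Our Contribution

**1. Oracles with NP = EXP, but no Turing-complete sets for UP.** We construct oracles $\Phi_1$ and $\Phi_2$ with the following properties (Theorem 18).

- Relative to $\Phi_1$, NP = EXP, and no set in AWPP is Turing-hard for ZPP ∩ UP ∩ coUP.
- Relative to $\Phi_2$, $\mathrm{ZPP}=\mathrm{UP}_{\le2}=\mathrm{EXP}$, and no set in UP is Turing-hard for UP ∩ coUP.

Here $\mathrm{UP}_{\le 2}$ allows two accepting paths. Compared with [DEG24], both oracles raise PSPACE to EXP and replace many-one by Turing reductions. The first covers every class between ZPP ∩ UP ∩ coUP and AWPP. The second has optimal ambiguity, since UP = EXP would give UP a complete set.

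**2. Consequences for Pudlák's program.** We construct oracles $\Psi_0$ and $\Psi_1$ relative to which DisjCoNP has a many-one complete pair, while TFNP, UP, and DisjNP have no Turing-complete elements (Theorem 19). This settles the remaining implication. Relative to $\Psi_1$, also NP ∩ coNP has no Turing-complete set. So even the conjunction of the other nine conjectures does not relativizably imply $\mathsf{DisjCoNP}$.

**3. Consequences for TFNP-complete problems.** Relative to $\Psi_0$, all disjoint coNP-pairs are P-separable. This strengthens the separation of Q from Q′ in [EGP26]: the first bit of a solution is easy to find for every TFNP problem, and yet TFNP has no complete problem.

**Origin of the techniques.** Both constructions follow the familiar scheme of destroying a machine's promise whenever possible and exploiting it otherwise [HH88, GSSZ04, DG20]. Section 3 combines Heller's coding of EXP [Hel86] with degree bounds [NS94, BBC+01], whose use in such oracles goes back to [FFKL03, BBF98, ST04]. The use of two code words for $\Phi_2$ comes from [DEG24]. Section 4 uses repeated querying of certificates [BI87] and of likely queries [IR89]. Its new ingredient is a hierarchy of promises about a random list of words.

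## 2 Preliminaries

### 2.1 Basic Definitions and Notations

**Words and sets.** Let $\Sigma=\{0,1\}$ and $B\oplus X=0B\cup 1X$. The tuple encoding $\langle\cdot\rangle$ is polynomial-time computable and invertible, and a tuple is longer than its components. Finite sets are encoded as lists.

**Machines.** Let $N_1,N_2,\dots$ list the clocked nondeterministic polynomial-time oracle machines, where $N_i(y)$ takes at most $p_i(|y|)=|y|^i+i$ steps. A path is identified with its nonempty sequence of nondeterministic bits. A machine is *total* if it accepts every input, and *unambiguous* if it never has two accepting paths.

Let $R_1,R_2,\dots$ list the clocked deterministic polynomial-time machines with two oracles. The first oracle is the one we relativize to, and the second is the problem we reduce to.

**Complexity classes.** Let $\mathrm{EXP}=\mathrm{DTIME}(2^{\mathrm{poly}})$. Space bounds include the oracle tape, so NP ⊆ PSPACE ⊆ EXP relative to every oracle. For AWPP [FFKL03] we need two standard facts. The normalized gap functions $g_1,g_2,\dots$ of polynomial-time oracle machines can be listed such that:

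- For fixed $q$, the value $g_i^A(q)$ is a real multilinear polynomial of degree at most $p_i(|q|)$ in the bits "$z\in A$" with $|z|\le p_i(|q|)$.
- For $L\in\mathrm{AWPP}^A$ there is an $i$ with $g_i^A(q)\in[0.9,1]$ for $q\in L$ and $g_i^A(q)\in[0,0.1]$ for $q\notin L$.

The first fact also holds for the number of accepting paths of $N_i^A(q)$.

**Reductions and complete problems.** A *separator* of a disjoint pair $(C,D)$ is a set that contains $C$ and is disjoint from $D$. A pair many-one reduces to $(C,D)$ if some polynomial-time function maps its components into $C$ and $D$, respectively. It Turing reduces to $(C,D)$ if some $R_j$ decides a separator of it whenever the second oracle is a separator of $(C,D)$.

A search problem Turing reduces to another one if some $R_j$ solves the former, given any function that solves the latter. Every TFNP problem reduces to finding accepting paths of a total machine $N_i$. In all cases, many-one reductions are special Turing reductions.

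### 2.2 Notions for the Oracle Constructions

**Levels.** The numbers $e(1)=2^{16}$ and $e(j+1)=2^{2^{e(j)+1}}$ are called *levels*. They are partitioned into the infinite classes
$$H_h=\{e(j)\mid j \text{ is an odd multiple of } 2^h\},\qquad h\ge0.$$
The largest level up to $t$, and its class, are computable in time polynomial in $t$. For a level $n$, at most $\log n$ words have a smaller level as their length.

**Tools for accepting paths.**

**Lemma 1.** *Let $E_0,E_1$ have at least $2t+2$ elements each, and let $|Q_c(z)|\le t$ for $z\in E_c$. Then there are distinct $z_0\in E_0$ and $z_1\in E_1$ with $z_1\notin Q_0(z_0)$ and $z_0\notin Q_1(z_1)$.*

*Proof.* Shrink both sets to size $2t+2$. At most $(2t+1)(2t+2)$ of the $(2t+2)^2$ pairs violate a requirement. ∎

**Corollary 2.** *Let $p_i(|q|)\le t$ and $Y\cap A=\emptyset$. Suppose that $N_i^A(q)$ rejects, and that $N_i^{A\cup\{z,z'\}}(q)$ has at most one accepting path for all distinct $z,z'\in Y$. Then $N_i^{A\cup\{z\}}(q)$ accepts for at most $2t+1$ words $z\in Y$.*

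*Proof.* An accepting path relative to $A\cup\{z\}$ must query $z$. Given $2t+2$ such words, Lemma 1 yields two, $z$ and $z'$, whose paths do not query the other word. Both paths accept relative to $A\cup\{z,z'\}$. They differ, since only one queries $z$. ∎

**Tools for polynomials.** We identify subsets of a finite set $Y$ with their characteristic vectors. Beals et al. [BBC+01], building on [NS94], prove that there is a constant $\kappa\ge1$ with the following property. A Boolean function that is approximated everywhere within $1/3$ by a polynomial of degree at most $t$ has a decision tree of depth at most $\kappa t^6$. Running the tree on $\emptyset$ gives the form we use.

**Lemma 3.** *For such a function $f$ on the subsets of $Y$, there is a set of at most $\kappa t^6$ elements such that $f(S)=f(\emptyset)$ for all $S$ that avoid it.*

The next lemma adapts the symmetrization argument of [NS94]. It assumes nothing about the value at $\emptyset$.

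**Lemma 4.** *Let $p$ be a multilinear polynomial of degree at most $t$ with $|p(S)|\le2$ for all nonempty $S\subseteq Y$. Let $m\ge4t^2$ be an integer. Then fewer than $2m$ elements $z\in Y$ satisfy $|p(\{z\})-p(\emptyset)|>8t^2/m$.*

*Proof.* Otherwise $m$ elements deviate in the same direction. Let $u(r)$ be the average of $p$ over the $r$-element subsets of these elements. On $\{0,\dots,m\}$, $u$ is a polynomial of degree at most $t$, and $|u(1)-u(0)|>8t^2/m$.

Let $d$ be the maximum of $|u'|$ on $[0,m]$. Every point of this interval is within distance 1 of $\{1,\dots,m\}$, so $|u|\le2+d$ on it. Markov's inequality for derivatives of polynomials gives
$$d\le \frac{2t^2}{m}(2+d)\le\frac{4t^2}{m}+\frac d2 .$$
Hence $d\le8t^2/m$, contradicting the mean value theorem. ∎

## 3 Oracle Construction for NP = EXP

We construct $\Phi_1$ and $\Phi_2$ together, as variants 1 and 2 of an oracle $\Phi$.

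We fill the oracle block by block. Each exponential-time computation is run once, its queries are frozen, and its result is written into a block. A diagonalization step changes one block and must keep a reduction's answers intact while exponentially many later blocks are filled.

The difficulty is that a machine only has to keep its promise when all these blocks are coded correctly. We show that it nearly keeps its promise when the coding is stopped early. This makes the degree bounds applicable to one block at a time.

**Blocks.** On input $\langle i,y,0^m\rangle$, let $M$ simulate the $i$-th deterministic oracle machine on $y$ for $2^m$ steps. For every oracle $A$, the set $K^A=L(M^A)$ is many-one hard for $\mathrm{EXP}^A$, and $M^A(x)$ asks at most $2^{|x|}$ queries. For words $x$, bits $c,d$, and levels $n$, let
$$C_{x,c}=\{0cxw : |w|=5|x|+5\},\qquad V_{n,c,d}=\{1cdw: |w|=5n+5\}.$$
The set $C_{x,c}$ is a *code block* of *stage* $|x|$. The union $V_n$ of the four sets $V_{n,c,d}$ is a *witness block* of stage $n$. Blocks are pairwise disjoint, and their words are longer than their stage. We order the blocks by stage, with $V_n$ first in stage $n$.

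An oracle *encodes the bit $c$ at level $n$* if its intersection with $V_n$ consists of one word of $V_{n,c,0}$ and at least half of the words of $V_{n,c,1}$. Let
$$W_i^A=\{0^n\mid n\in H_i\text{ and $A$ encodes 1 at level } n\}.$$

**Segments.** A *segment* is a finite set $A$ together with the number of blocks filled so far. The first segment is empty and has no filled blocks.

Let $Y$ be the next block of a segment $A$. If $Y=C_{x,c}$, we run $M^A(x)$ and *freeze* its queries permanently. The block is *active* if this computation accepts. Witness blocks are always active. Let $Y^\circ$ be the set of unfrozen words of $Y$. The successors of $A$ are the segments $A\cup S$ for the following *legal* sets $S\subseteq Y^\circ$.

- For a witness block, every $S$ is legal.
- For an inactive block, only $\emptyset$ is legal.
- For an active code block in variant 1, every nonempty $S$ is legal.
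- For an active block $C_{x,c}$ in variant 2, legality means $1\le|S|\le2$ if $c=0$, and $|S|\ge|C_{x,1}|/2$ if $c=1$.

Up to and including stage $\ell$, at most $2\sum_{r\le\ell}4^r<3\cdot4^\ell$ words are frozen. Each set $C_{x,c}$ or $V_{n,c,d}$ of stage $\ell$ has $32\cdot2^{5\ell}$ words. This gives the following.

**Observation 5.** *A block of stage $\ell$ can be filled legally while avoiding any prescribed $2^{5\ell}$ words. For a witness block, we may in addition encode either bit.*

**Goals of the construction.** In variant 1, let $g_i$ be as in Section 2.1 and $I=[0,0.1]\cup[0.9,1]$. In variant 2, let $g_i^A(q)$ be the number of accepting paths of $N_i^A(q)$, and $I=\{0,1\}$. In both variants, let $L_i^A=\{q\mid g_i^A(q)>1/2\}$. We want the following properties.

**P1.** $K^\Phi\in\mathrm{NP}^\Phi$ in variant 1, and $K^\Phi\in\mathrm{UP}_{\le2}^\Phi\cap\mathrm{RP}^\Phi$ in variant 2.

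**P2.** For each $i$ such that $g_i^\Phi(q)\in I$ for all $q$, the set $W_i^\Phi$ lies in $\mathrm{ZPP}^\Phi\cap\mathrm{UP}^\Phi\cap\mathrm{coUP}^\Phi$ and does not Turing reduce to $L_i^\Phi$.

**Construction of $\Phi$.** We maintain a segment and a finite set of *committed* indices. An extension of the segment is *faithful* if each newly filled block $V_n$ encodes a bit whenever $n\in H_i$ for a committed $i$. We treat tasks $i$ and $(i,j)$ in some order in which $i$ precedes all $(i,j)$.

- **Task $i$.** Suppose there are a faithful extension $A$ and a word $q$ such that $A$ fills all blocks of stage at most $p_i(|q|)$ and $g_i^A(q)\notin I$. Then move to $A$. Otherwise commit $i$.
- **Task $(i,j)$.** If $i$ is committed, move to the extension provided by Lemma 8 below.

After each task we faithfully fill one more block. The oracle $\Phi$ is the union of all segments.

**Task $(i,j)$ can be performed.** Let $i$ be committed, and choose $n\in H_i$ such that $V_n$ is unfilled. Let $t\ge n$ be a bound, polynomial in $n$, on the running time of $R_j(0^n)$ and on $p_i(|q|)$ for every query $q$ it can ask. We take $n$ so large that $t$ is smaller than the next level and
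$$\kappa t^7+100t^2\le2^n.\tag{1}$$

Extend the current segment faithfully until $V_n$ is the next block, and call the result $\sigma$. A *continuation* is a segment that extends or equals $\sigma$ and fills only blocks of stage at most $t$. It is *complete* if it fills all of them. Below, $q$ ranges over the words with $p_i(|q|)\le t$.

The only witness block that a continuation adds to $\sigma$ is $V_n$, and $n\in H_i$. Hence every complete continuation was a faithful extension when task $i$ was treated. Since that task committed $i$,
$$g_i^A(q)\in I\quad\text{for every complete continuation } A.\tag{2}$$

For a code block $Y$ of stage $\ell$, let $\eta_Y=8t^22^{-3\ell}$. There are $2^{\ell+1}$ such blocks. By (1), the sum of $\eta_Y$ over all code blocks of stage at least $n$ is less than $22t^24^{-n}\le0.05$.

**Claim 6 (variant 1).** *Let $A$ be a continuation that has filled $V_n$.*

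1. *The distance from $g_i^A(q)$ to $I$ is at most $0.05$.*
2. *If the next block $Y$ is active and has stage $\ell\le t$, then all but at most $2^{3\ell+1}$ words $z\in Y^\circ$ satisfy $|g_i^{A\cup\{z\}}(q)-g_i^A(q)|\le\eta_Y$.*

*Proof.* We use backward induction. In place of statement 1, we show that the distance is at most the sum of $\eta_Y$ over the unfilled blocks of stage at most $t$. For complete continuations this is (2).

Let $Y$ be the next block of $A$. If $Y$ is inactive, filling it does not change the set $A$, and the induction hypothesis applies.

If $Y$ is active, then $A\cup S$ is a continuation for every nonempty $S\subseteq Y^\circ$. By induction, $|g_i^{A\cup S}(q)|\le2$ for all these $S$. Lemma 4 with $m=2^{3\ell}\ge4t^2$ gives statement 2. As $|Y^\circ|>2^{3\ell+1}$, some word $z$ satisfies its inequality. The induction hypothesis for $A\cup\{z\}$ now gives the bound for $A$. ∎

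**Claim 7 (variant 2).** *Let $A$ be a continuation whose next block $Y$ is active and has stage at most $t$. Let $S\subseteq Y^\circ$, where $|S|\le2$ if $Y$ has the form $C_{x,0}$. Then $g_i^{A\cup S}(q)\in\{0,1\}$.*

*Proof.* Suppose there are two accepting paths, and let $Q$ be the set of their at most $2t$ queries. There is a legal set $S'$ with $S'\cap Q=S\cap Q$:

- If $S$ is legal, take $S'=S$.
- If $Y=C_{x,0}$ and $S=\emptyset$, take a single word of $Y^\circ\setminus Q$.
- If $Y=C_{x,1}$, take $(S\cap Q)\cup(Y^\circ\setminus Q)$.

Extend $A\cup S'$ to a complete continuation while avoiding $Q$. Both paths still accept, contradicting (2). ∎

**Lemma 8.** *There is a faithful complete continuation such that, for every oracle $\Phi$ obtained by filling the remaining blocks, $R_j$ with oracles $\Phi$ and $L_i^\Phi$ decides "$0^n\in W_i^\Phi$" incorrectly.*

*Proof.* By Claim 6 or 7, for every $S\subseteq V_n^\circ$ the value $g_i^{\sigma\cup S}(q)$ is within $0.15$ of a bit $f_q(S)$. So Lemma 3 applies to $f_q$.

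Simulate $R_j(0^n)$ with first oracle $\sigma$, answering each query $q$ to the second oracle by $f_q(\emptyset)$. Let $D$ and $D'$ be the sets of queries to the first and second oracle. Both have size at most $t$.

Fill $V_n$ so that it encodes 0 if the simulation accepts, and 1 otherwise. In doing so, avoid $D$ and the sets given by Lemma 3 for all $f_q$ with $q\in D'$. This is possible by (1) and Observation 5. Afterwards, $g_i(q)$ is within $0.15$ of $f_q(\emptyset)$ for all $q\in D'$.

We fill the remaining blocks of stage at most $t$ while avoiding $D$. Let $Y$ be an active one, of stage $\ell$, and let $A$ be the segment before it.

*Variant 1.* Add one word that satisfies the inequality of Claim 6 for all $q\in D'$. This excludes at most $t+t2^{3\ell+1}\le2^{5\ell}$ words. Over all blocks, each value $g_i(q)$ moves by at most $0.05$.

*Variant 2.* We keep each value $g_i(q)$ with $q\in D'$ unchanged.

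- For $Y=C_{x,1}$, Claim 7 and Lemma 3 show that it suffices to avoid $\kappa t^6$ words per query.
- For $Y=C_{x,0}$, we add a single word. If $N_i^A(q)$ accepts, we avoid the queries of its accepting path. If it rejects, we avoid the at most $2t+1$ words from Corollary 2, which applies by Claim 7.

By (1) and Observation 5, these choices are possible.

Later blocks contain no word of length at most $t$. Thus $g_i^\Phi(q)$ is within $0.2$ of $f_q(\emptyset)$ for all $q\in D'$, and $\Phi$ agrees with $\sigma$ on $D$. The simulation is therefore the true computation of $R_j$, and the encoded bit contradicts its result. The continuation is faithful because $V_n$ encodes a bit. ∎

**Proving the properties.**

**Lemma 9.** *The oracle $\Phi$ satisfies P1 and P2.*

*Proof.* No word is added after it has been frozen. So $M^\Phi(x)$ equals the computations that were run for $C_{x,0}$ and $C_{x,1}$. If it rejects, both blocks are disjoint from $\Phi$. If it accepts, both are filled as active blocks. Guessing a word of $C_{x,0}$, or sampling a word of $C_{x,1}$ in variant 2, gives P1.

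Suppose $g_i^\Phi(q)\in I$ for all $q$. A violation found by task $i$ would be permanent, so $i$ was committed. Hence $\Phi$ encodes a bit at almost all levels of $H_i$. At these levels, the bit is certified by a unique word of $V_{n,0,0}\cup V_{n,1,0}$. It is also revealed with probability at least $1/2$ by sampling one word from each of $V_{n,0,1}$ and $V_{n,1,1}$. So $W_i^\Phi$ lies in the three classes. By Lemma 8, no $R_j$ reduces it to $L_i^\Phi$. ∎

## 4 Oracle Construction for TFNP and ¬DisjCoNP

Fix $\nu\in\{0,1\}$. We construct $\Psi=\Psi_\nu=B\oplus X$, where $X$ is the union of sets $X_n\subseteq\Sigma^n$ for the levels $n$.

Each $X_n$ is chosen inside a fixed random *pool* of words. The hard search problems ask for an element of $X_n$. They are total because we promise that $X_n$ contains a long stretch of the pool.

Whenever a machine is total under the current promise, we lengthen the promised stretch. The longer stretch contains many independent stretches of the old length, and one of them behaves typically. The machine's typical first bit is then a correct answer. This bit does not depend on the pool, so a base oracle $B$ can supply it without revealing words of $X_n$.

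**Pools and runs.** The pool $P_n$ of a level $n$ is the set of entries of a list $x_1,\dots,x_\lambda\in\Sigma^n$ with $\lambda=2^{n/4}$. The list is chosen in Lemma 10. For $2^{k+2}\le n$, let
$$s_k=2^{\,n/4-n/2^{k+2}}.$$
Cut the list into consecutive pieces of length $s_k$. The set of entries of such a piece is a *$k$-run*. There are $2^{n/2^{k+2}}$ pieces, and each $(k+1)$-run is a union of $\mu_k=2^{n/2^{k+3}}$ $k$-runs. A set is *$k$-rich* if it contains a $k$-run.

**The base oracle.** An *instance* is a tuple $\tau=(i,k,y,J)$ with the following properties.

- Its *size* $t=p_i(|y|)+|y|+k$ is at least $e(1)$. Its *level* $n$ is the largest level up to $t$.
- $J$ is a set of words whose lengths are levels below $n$.

There are at most $n$ possible sets $J$, and hence at most $2^{2t}$ instances of size $t$. The instance is *small* if $t^5\le2^{n/2^{k+3}}$. In that case $n\ge2^{k+3}$, and $t^5\le\mu_k\le2^{n/8}$.

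For $Y\subseteq\Sigma^n$, consider the lexicographically first accepting path of $N_i^{B\oplus(J\cup Y)}(y)$. Let $o(Y)$ be its first bit, and let $Q(Y)$ be the set of $z\in\Sigma^n$ such that it queries $1z$. If there is no accepting path, let $o(Y)=\bot$ and $Q(Y)=\emptyset$.

Now let $\tau$ be small and $F\subseteq\Sigma^n$. Let $U$ be the set formed by $s_k$ independent uniform words of $\Sigma^n$. We define:

- $b(F)$ is a most likely value of $o(F\cup U)$, with ties broken in a fixed way. It has probability at least $1/3$.
- A word $z$ is *heavy* for $F$ if $\Pr[z\in Q(F\cup U)]\ge\theta$, where $\theta=1/(100t)$.
- $G(F)$ consists of $Q(F)$ and the heavy words. Since $|Q(\cdot)|\le t$, we have $|G(F)|\le101t^2$.

Let $\Gamma$ map $\langle0^t,\tau,F\rangle$ to $o(F)$ and, if $\tau$ is small, also to $b(F)$ and $G(F)$. It maps all other inputs to the empty word. We define $B$ to consist of the words $\langle u,0^r,c\rangle$ such that $\Gamma(u)$ has an $r$-th bit and this bit is $c$.

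The value $\Gamma(u)$ depends only on words of $B$ that are shorter than $u$. So this is a definition by recursion on length. The output length of $\Gamma$ is polynomially bounded, and hence $\Gamma\in\mathrm{FP}^B$. The pools play no role in the definition of $B$.

**Lemma 10.** *For every level $n$, the list can be chosen such that (a) holds, and (b) and (c) hold for every small instance $(i,k,y,J)$ of level $n$, where $t$ denotes its size.*

*(a) The entries are distinct, and for each bit $c$ at least $\lambda/4$ of them start with $c$.*

*(b) There are no distinct $z_1,\dots,z_t\in P_n$ with $z_{r+1}\in G(\{z_1,\dots,z_r\})$ for all $1\le r<t$.*

*(c) For every $F\subseteq\Sigma^n$ with $|F|\le t$, every $(k+1)$-run contains a $k$-run $U$ with*
$$o(F\cup U)=b(F)\qquad\text{and}\qquad Q(F\cup U)\cap P_n\subseteq U\cup G(F).$$

*Proof.* Choose the entries independently and uniformly. We show that each statement fails with probability less than $1/4$. Recall that $t\ge n\ge2^{16}$.

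To (a): By Hoeffding's inequality, the failure probability is at most $\lambda^22^{-n}+2\exp(-\lambda/8)<1/4$.

To (b): For a fixed instance, at most $2^n(101t^2)^t$ sequences of distinct words satisfy the recurrence. Each lies in $P_n$ with probability at most $(\lambda2^{-n})^t$. Since $101t^2\le2^{n/4}$, the total failure probability is at most
$$\sum_{t\ge n}2^{2t}\,2^{n-nt/2}<1/4 .$$

To (c): Fix the instance, the set $F$, and the position of a $(k+1)$-run. Write $\mu=\mu_k$, let $U_1,\dots,U_\mu$ be its $k$-runs, and let $Q_j=Q(F\cup U_j)$. The sets $U_j$ are independent and have the distribution used to define $b(F)$. Consider four events.

1. At most $\mu/4$ indices $j$ satisfy $o(F\cup U_j)=b(F)$.
2. Some word that is not heavy lies in at least $2\theta\mu$ of the sets $Q_j$.
3. For at least $6t$ positions $a$, the entry $x_a$ lies in some $Q_j$ whose piece ends before $a$.
4. For at least $6t$ positions $a$, the entry $x_a$ lies in some $Q_j$ whose piece starts after $a$.

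By Hoeffding's inequality, events 1 and 2 have probabilities at most $\exp(-\mu/72)$ and $2^n\exp(-\mu/(5000t^2))$. As $\mu\ge t^5$, both bounds are at most $2^{-3nt}$.

For event 3, reveal the list from left to right. Before $x_a$ is revealed, the union of the relevant sets $Q_j$ is known and has at most $\mu t\le2^{n/4}$ elements. A union bound over the choices of $6t$ positions gives probability at most $(\lambda\mu t2^{-n})^{6t}\le2^{-3nt}$. Event 4 is treated in the same way, from right to left.

Suppose none of the events occurs. By events 3 and 4, fewer than $12t$ words of $P_n$ lie in $\bigcup_j(Q_j\setminus U_j)$. By event 2, those that are not heavy occur in at most $12t\cdot2\theta\mu<\mu/4$ of the sets $Q_j$. By event 1, some $j$ therefore has $o(F\cup U_j)=b(F)$ and only heavy words in $(Q_j\cap P_n)\setminus U_j$. This $U_j$ is as required.

There are at most $2^{(n+1)t}$ sets $F$ and at most $2^n$ runs. So (c) fails with probability at most
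$$\sum_{t\ge n}2^{2t}\cdot2^{(n+1)t}\cdot2^n\cdot4\cdot2^{-3nt}<1/4 .\qquad∎$$

We fix such a list for every level.

**Conditions.** A level is *occupied* if $\nu=1$ and it belongs to a class $H_h$ with odd $h$. A *condition* consists of:

- numbers $k$ and $m\ge2^{k+3}$;
- fixed values $X_n$ for the levels $n<m$;
- finitely many even indices declared *rich*, and finitely many odd indices declared *thin*.

At a level below $m$, only the fixed value is *allowed*. At a level $n\ge m$ with $n\in H_h$, a set $Y\subseteq P_n$ is allowed if it meets three requirements:

- $Y\ne\emptyset$ if $n$ is occupied;
- $Y$ is $k$-rich if $h$ is rich;
- $|Y|\le1$ if $h$ is thin.

Some set is allowed at every level. We call $X$ *admissible* if every $X_n$ is allowed.

We start with $k=0$, $m=8$, and no declarations. We refine a condition by increasing $m$ and fixing allowed values, by increasing $k$, or by declaring a new index. These operations only shrink the families of allowed sets. So the final $X$ is admissible for all conditions that occur.

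For a declared index $h$, let $H_h^*$ be the set of levels of $H_h$ that are unfixed when $h$ is declared.

- For rich $h$, the problem $\mathrm{Find}_h$ asks, on input $0^n$ with $n\in H_h^*$, for a word of $X_n$. Other inputs have a trivial solution. Then $\mathrm{Find}_h\in\mathrm{TFNP}^\Psi$.
- For thin $h$, let $W_{h,c}$ be the set of $0^n$ such that $n\in H_h^*$ and $X_n$ contains a word starting with $c$. Then $W_{h,0}$ and $W_{h,1}$ are disjoint sets in $\mathrm{UP}^\Psi$. If $\nu=1$, they are also in $\mathrm{coUP}^\Psi$, since then $|X_n|=1$ for $n\in H_h^*$.

**Construction of $X$.** A *promise* is a statement of one of the forms "$N_i$ is total", "$N_i$ is unambiguous", or "$L(N_i)\cap L(N_{i'})=\emptyset$". We treat tasks $\pi$ and $(\pi,j)$ for all promises $\pi$ and all $j$, with $\pi$ before all $(\pi,j)$. After each task we increase $m$.

- **Task $\pi$.** If $\pi$ fails relative to $B\oplus X$ for some admissible $X$, fix enough levels of that $X$ to make the failure permanent. Otherwise call $\pi$ *sound*, and let $\mathcal C_\pi$ be the current condition, with parameter $k_\pi$. For a sound totality promise, increase $m$ sufficiently, increase $k$ by one, and declare a new even index $h_\pi$ rich. For another sound promise, declare a new odd index $h_\pi$ thin.
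- **Task $(\pi,j)$.** If $\pi$ is sound, refine the condition as in Lemma 11.

A promise holds relative to the final oracle $\Psi$ if and only if it is sound.

**Lemma 11.** *Let $\pi$ be sound and $h=h_\pi$. The current condition can be refined so that the following holds relative to the final oracle.*

1. *If $\pi$ is the totality of $N_i$, then $R_j$ does not reduce $\mathrm{Find}_h$ to finding accepting paths of $N_i$.*
2. *If $\pi$ is the unambiguity of $N_i$, then $R_j$ with second oracle $L(N_i)$ does not decide a separator of $(W_{h,1},W_{h,0})$.*
3. *If $\pi$ is the disjointness of $L(N_i)$ and $L(N_{i'})$, then $R_j$ does not reduce $(W_{h,1},W_{h,0})$ to this pair.*

*Proof.* Choose an unfixed level $n\in H_h$. Let $t\ge n$ be a bound, polynomial in $n$, on the running times of $R_j(0^n)$ and of the machines in $\pi$ on its possible queries. Take $n$ so large that $t$ is smaller than the next level and $5t^2<\min(\lambda/4,\,2^{n/2^{k+2}})$, where $k$ is the current parameter.

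Fix allowed values for all levels below $n$. For $Y\subseteq P_n$, let $\Psi[Y]$ be the oracle with these values, with $X_n=Y$, and with some allowed values above $n$. The latter cannot be queried within $t$ steps. The index $h$ is undeclared in $\mathcal C_\pi$. Hence $\pi$ holds relative to every $\Psi[Y]$, except possibly for $Y=\emptyset$ at an occupied level.

Simulate $R_j(0^n)$ with first oracle $\Psi[\emptyset]$. We answer each query $q$ to the second oracle and *mark* some words, as follows. Marking an oracle query $1z$ means marking $z$.

1. Here $h$ is even, so $N_i^{\Psi[\emptyset]}(q)$ accepts. Answer with its first accepting path, and mark the queries of this path.
2. If $N_i^{\Psi[\emptyset]}(q)$ accepts, answer yes and mark the queries of one accepting path. Otherwise answer no, and mark all $z\in P_n$ for which $N_i^{\Psi[\{z\}]}(q)$ accepts. By Corollary 2, there are at most $2t+1$ of them.
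3. Let $E$ and $E'$ be the sets of $z\in P_n$ for which $N_i$, respectively $N_{i'}$, accepts $q$ relative to $\Psi[\{z\}]$. If both had at least $2t+2$ elements, Lemma 1 would give $z,z'$ such that both machines accept $q$ relative to $\Psi[\{z,z'\}]$. This contradicts $\pi$. So if $|E|\le2t+1$, answer no and mark $E$. Otherwise answer yes and mark $E'$, which then has at most $2t+1$ elements.

Finally, mark the output of the simulation and its queries to the first oracle. At most $5t^2$ words are marked.

In case 1, the $k$-runs are disjoint and outnumber the marked words. Let $X_n$ be a $k$-run without marked words. All answers remain accepting paths, and the output is not in $X_n$.

In cases 2 and 3, let $X_n=\{z\}$ for an unmarked $z\in P_n$ that starts with 0 if the simulation accepts, and with 1 otherwise. Such a word exists by Lemma 10(a). The answers agree with $L(N_i)$ in case 2, and with some separator of the pair in case 3. The result of the simulation is wrong for $0^n$.

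In each case $X_n$ is allowed, and we fix it. ∎

**Proving the properties.**

**Lemma 12.** *Relative to $\Psi$, the classes TFNP, UP, and DisjNP have no Turing-complete elements. If $\nu=1$, then NP ∩ coNP has no Turing-complete set either.*

*Proof.* Every element of the first three classes is represented by a sound promise $\pi$. By Lemma 11 with $h=h_\pi$, the problem $\mathrm{Find}_h$, the set $W_{h,1}$, or the pair $(W_{h,1},W_{h,0})$, respectively, does not reduce to it.

For $L\in\mathrm{NP}\cap\mathrm{coNP}$, apply case 3 to the pair $(L,\overline L)$, whose only separator is $L$. Then $W_{h,1}$ does not reduce to $L$. For $\nu=1$, this set lies in UP ∩ coUP. ∎

It remains to construct a complete disjoint coNP-pair. We first show how to find the first bit of an accepting path.

**Definition 13.** Let $i,k,y$ determine a size $t\ge e(1)$ and a level $n$. If $n$ is not occupied, the only *seed* is $\emptyset$. If $n$ is occupied, the seeds are the sets $\{z\}$ with $z\in X_n$. For a seed $F_0$, the procedure $\texttt{first\_bit}(i,k,y,F_0)$ works as follows.

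1. Read the part $J$ of $X$ below level $n$, and let $\tau=(i,k,y,J)$.
2. If $\tau$ is not small, read all of $X_n$ and return $o(X_n)$.
3. Let $F=F_0$. While $G(F)\cap X_n\not\subseteq F$, add the least word of $(G(F)\cap X_n)\setminus F$ to $F$.
4. If $o(F)\ne\bot$, return $o(F)$. Otherwise return $b(F)$.

The values of $o$, $b$, and $G$ are obtained from $\Gamma\in\mathrm{FP}^B$.

**Claim 14.** *For fixed $i$ and $k$, the procedure runs in time polynomial in $|y|$.*

*Proof.* Step 1 reads at most $\log n$ words. In step 2 we have $2^n<t^{5\cdot2^{k+3}}$, which is polynomial in $|y|$. In step 3 we have $F\subseteq X_n\subseteq P_n$. List the words of $F$ in the order of their insertion, beginning with the word of the seed if there is one. They satisfy the recurrence in Lemma 10(b), so $|F|<t$ throughout. ∎

**Claim 15.** *Let $\pi$ be the promise that $N_i$ is total, let $\pi$ be sound, and let $k=k_\pi$. For almost all $y$ and every seed, the procedure returns the first bit of an accepting path of $N_i^\Psi(y)$.*

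*Proof.* For almost all $y$, the level $n$ is still unfixed after task $\pi$. Consider such a $y$. The computation $N_i^\Psi(y)$ cannot query any level above $n$, so step 2 is correct.

Let $\tau$ be small. When step 3 ends, we have $G(F)\cap X_n\subseteq F$. We use the following fact. If $Y\subseteq X_n$, $o(Y)\ne\bot$, and $Q(Y)\cap X_n\subseteq Y$, then the path defining $o(Y)$ also accepts relative to $\Psi$. Indeed, $Y$ and $X_n$ agree on all its queries.

If $o(F)\ne\bot$, this fact applies to $Y=F$, because $Q(F)\subseteq G(F)$.

Suppose $o(F)=\bot$. Then $F$ is not allowed at level $n$ in $\mathcal C_\pi$. Otherwise, replacing $X_n$ by $F$ would give an admissible oracle violating $\pi$. Since $F_0\subseteq F\subseteq X_n$, the requirements for occupied levels and thin indices are met. So $n$ belongs to a class whose index is rich in $\mathcal C_\pi$.

Task $\pi$ increased the parameter to $k+1$ while $n$ was unfixed. Hence $X_n$ is $(k+1)$-rich. Lemma 10(c) gives a $k$-run $U\subseteq X_n$ such that $Y=F\cup U$ satisfies $o(Y)=b(F)$ and
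$$Q(Y)\cap X_n\ \subseteq\ U\cup(G(F)\cap X_n)\ \subseteq\ Y.$$
The set $Y$ is $k$-rich and hence allowed in $\mathcal C_\pi$. Soundness gives $o(Y)\ne\bot$. By the fact above, $b(F)$ is the first bit of an accepting path relative to $\Psi$. ∎

**Lemma 16.** *Relative to $\Psi$, DisjCoNP has a many-one complete pair.*

*Proof.* Call $\langle0^i,0^k,y,0^T\rangle$ *proper* if the size $t$ determined by $i,k,y$ satisfies $e(1)\le t\le T$. Put a proper word into $Z_c$ if, for some seed, $\texttt{first\_bit}$ returns $c$ when cut off after $T$ steps. A run that is cut off or returns $\bot$ counts as returning 0. Put the improper word 1 into $Z_1$ only, and all other improper words into $Z_0$ only.

Seeds can be guessed and verified, so $Z_0,Z_1\in\mathrm{NP}^\Psi$. A seed always exists, so $Z_0\cup Z_1=\Sigma^*$. Thus $(\overline{Z_0},\overline{Z_1})$ is a disjoint coNP-pair.

Let $(A_0,A_1)$ be any disjoint coNP-pair. Let $N_i$ guess a first bit $c$ and then accept if it finds a witness for $y\notin A_c$. This machine is total, so its totality promise $\pi$ is sound. Let $k=k_\pi$, and let $T(|y|)\ge t$ be a polynomial time bound from Claim 14.

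For $y\in A_c$, every accepting path starts with $1-c$. By Claim 15, for almost all such $y$ every seed yields $1-c$. Hence
$$\langle0^i,0^k,y,0^{T(|y|)}\rangle\in\overline{Z_c}.$$
Map the finitely many exceptions in $A_0$ to the word 1, and those in $A_1$ to the word 0. This is a many-one reduction to $(\overline{Z_0},\overline{Z_1})$. ∎

**Corollary 17.** *Relative to $\Psi_0$, every disjoint coNP-pair has a separator in P.*

*Proof.* For $\nu=0$, the only seed is $\emptyset$. In the preceding proof, the set of $y$ on which the procedure returns 1 is therefore in $\mathrm P^\Psi$. After finitely many corrections, it separates $(A_0,A_1)$. ∎

## 5 Conclusion

We collect the results of the two constructions.

**Theorem 18.**

1. *Relative to $\Phi_1$, NP = PSPACE = EXP, and no set in AWPP is Turing-hard for ZPP ∩ UP ∩ coUP.*
2. *Relative to $\Phi_2$, $\mathrm{ZPP}=\mathrm{UP}_{\le2}=\mathrm{NP}=\mathrm{PSPACE}=\mathrm{EXP}$, and no set in UP is Turing-hard for UP ∩ coUP.*

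*Proof.* We apply Lemma 9. The collapses follow from P1, the hardness of $K^\Phi$, and the closure of EXP under complement. Every set in AWPP (variant 1) or UP (variant 2) equals $L_i^\Phi$ for some $i$ with $g_i^\Phi(q)\in I$ for all $q$. So P2 gives the statements on hardness. ∎

**Theorem 19.** *Relative to both $\Psi_0$ and $\Psi_1$, DisjCoNP has a many-one complete pair, while TFNP, UP, and DisjNP have no Turing-complete elements. Relative to $\Psi_0$, all disjoint coNP-pairs are P-separable. Relative to $\Psi_1$, NP ∩ coNP has no Turing-complete set.*

*Proof.* Combine Lemmas 12 and 16 with Corollary 17. ∎

**Corollary 20.**

1. *Relative to $\Phi_1$, NP = EXP and none of ZPP, RP, BPP, BQP, UP ∩ coUP, UP, FewP, SPP, and AWPP has a Turing-complete set.*
2. *Relative to $\Phi_1$ and $\Phi_2$, the conjectures $\mathsf{UP}$, $\mathsf{CON}$, $\mathsf{SAT}$, and $\mathsf{P\ne NP}$ hold, and the other six fail.*
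3. *Relative to $\Psi_1$, $\mathsf{DisjCoNP}$ fails and the other nine conjectures hold.*
4. *Relative to $\Psi_0$, Q′ and $\mathsf{TFNP}$ both hold.*

*Proof.* To 1: Relative to every oracle, these classes contain ZPP ∩ UP ∩ coUP and are contained in AWPP [FFKL03, FR99].

To 2: Both oracles satisfy $\mathsf{UP}$ and NP = coNP. The implications in Section 1 decide all conjectures except $\mathsf{SAT}$. That one follows from $\mathsf{CON}$ and NP = coNP, as in [DEG24].

To 3: Theorem 19 gives $\neg\mathsf{DisjCoNP}$, $\mathsf{TFNP}$, $\mathsf{UP}$, $\mathsf{DisjNP}$, and $\mathsf{NP\cap coNP}$. The last four imply the remaining five.

To 4: Q′ is equivalent to the P-separability of all disjoint coNP-pairs [FFNR03]. ∎

The two parts of Theorem 18 cannot hold relative to the same oracle. Either collapse, $\mathrm{ZPP}=\mathrm{EXP}$ or $\mathrm{UP}_{\le2}=\mathrm{EXP}$, places an EXP-complete set in AWPP.

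## References

- **[BBC+01]** R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. *J. ACM* 48, 2001.
- **[BBF98]** R. Beigel, H. Buhrman, L. Fortnow. NP might not be as easy as detecting unique solutions. *STOC* 1998.
- **[BI87]** M. Blum, R. Impagliazzo. Generic oracles and oracle classes. *FOCS* 1987.
- **[DEG24]** D. Dingel, F. Egidy, C. Glaßer. An oracle with no UP-complete sets, but NP = PSPACE. *MFCS* 2024. arXiv:2404.19104.
- **[DG20]** T. Dose, C. Glaßer. NP-completeness, proof systems, and disjoint NP-pairs. *STACS* 2020.
- **[Dos19]** T. Dose. Complete disjoint coNP-pairs but no complete total polynomial search problems relative to an oracle. arXiv:1903.11860, version of September 2019.
- **[Egi26]** F. Egidy. The SPARSE-relativization framework and applications to optimal proof systems. arXiv:2602.02294.
- **[EGP26]** F. Egidy, C. Glaßer, L. Pleyer. Relativization barrier for the Q versus Q′ question, whether the P-separability of all disjoint coNP pairs implies TFNP = FP. arXiv:2612.11447.
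- **[FFKL03]** S. Fenner, L. Fortnow, S. Kurtz, L. Li. An oracle builder's toolkit. *Inf. Comput.* 182, 2003.
- **[FFNR03]** S. Fenner, L. Fortnow, A. Naik, J. Rogers. Inverting onto functions. *Inf. Comput.* 186, 2003.
- **[FR99]** L. Fortnow, J. Rogers. Complexity limitations on quantum computation. *J. Comput. Syst. Sci.* 59, 1999.
- **[GSSZ04]** C. Glaßer, A. Selman, S. Sengupta, L. Zhang. Disjoint NP-pairs. *SIAM J. Comput.* 33, 2004.
- **[Hel86]** H. Heller. On relativized exponential and probabilistic complexity classes. *Inf. Control* 71, 1986.
- **[HH88]** J. Hartmanis, L. Hemachandra. Complexity classes without machines: On complete languages for UP. *Theor. Comput. Sci.* 58, 1988.
- **[HJV93]** L. Hemaspaandra, S. Jain, N. Vereshchagin. Banishing robust Turing completeness. *Int. J. Found. Comput. Sci.* 4, 1993.
- **[IR89]** R. Impagliazzo, S. Rudich. Limits on the provable consequences of one-way permutations. *STOC* 1989.
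- **[Kha22]** E. Khaniki. New relations and separations of conjectures about incompleteness in the finite domain. *J. Symb. Log.* 87, 2022.
- **[NS94]** N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4, 1994.
- **[Pud17]** P. Pudlák. Incompleteness in the finite domain. *Bull. Symb. Log.* 23, 2017.
- **[ST04]** H. Spakowski, R. Tripathi. Degree bounds on polynomials and relativization theory. *IFIP TCS* 2004.
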